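\documentclass[11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{const}[prop]{Construction}
\newtheorem{rema}[prop]{Remark}
\newtheorem{leer}[prop]{}

\def\Mon{\mathcal{M}on}
\def\Grp{\mathcal{G}rp}
\def\KT{\mathcal{KT}}
\def\SSets{\mathcal{SS}ets}
\def\So{\mathcal{S}_0}
\def\scA{\mathcal{A}}
\def\scD{\mathcal{D}}
\def\scI{\mathcal{I}}
\def\scJ{\mathcal{J}}
\def\scM{\mathcal{M}}
\def\scW{\mathcal{W}}
\def\Z{\mathbb{Z}}
\def\bD{\overline{\Delta}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}
\title[Monoids and groups as models for spaces]{Discrete monoids and groups as Quillen models for connected spaces}
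\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the category of discrete monoids has a left proper combinatorial model structure whose weak equivalences are the homomorphisms inducing homotopy equivalences of classifying spaces, and that it is Quillen equivalent to the category of reduced simplicial sets. The same holds for the Kan--Thurston category of groups with a perfect normal subgroup. For each homology theory $h$, the category of groups has a model structure whose weak equivalences are the $h$-isomorphisms, and it is Quillen equivalent to connected based spaces localized at $h$. The main tool is an algebraic mapping cylinder which has the correct homotopy type after every cobase change. As applications we describe homotopy classes of maps by strict homomorphisms modulo an explicit relation, and homotopy colimits by strict colimits of monoids.
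\end{abstract}

\maketitle

\section{Introduction}
Let $\Mon$ and $\Grp$ denote the categories of \emph{discrete} monoids and groups, and let $\So$ be the category of reduced simplicial sets, i.e.\ of simplicial sets with one vertex. With its usual model structure $\So$ presents the homotopy theory of connected based $CW$-complexes. We write $N:\Mon\to\So$ for the nerve and $BM=|NM|$ for the classifying space. A homomorphism $f$ is a \emph{$B$-equivalence} if $Bf$ is a homotopy equivalence.

Our subject is the extent to which $B$ identifies monoids with spaces. For topological monoids Vogt \cite{Vogt} showed that $B$ has the Moore loop space functor as a derived right adjoint, that it identifies grouplike monoids with path-connected Dold spaces, and that it preserves homotopy colimits. In this description the morphisms are homotopy homomorphisms, and a topological enrichment takes the place of a model structure. We show that for $CW$-complexes, and with the $B$-equivalences as weak equivalences, one needs neither a topology on the monoids nor homotopy homomorphisms, and that there is a model structure.

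McDuff \cite{McDuff} proved that each connected $CW$-complex has the homotopy type of $BM$ for a discrete monoid $M$. Fiedorowicz \cite{Fied} gave a functorial construction, and Chuang, Holstein and Lazarev \cite{CHL} showed that $\Mon$ and $\So$ are equivalent as relative categories. For the realization of spaces by finite monoids see \cite{BB}. These results do not provide cofibrations or fibrations. For small categories such a structure was found by Thomason \cite{Thom}, and for posets by Raptis \cite{Raptis}; strict higher categories are treated in \cite{OAI}. The corresponding problem for monoids goes back, to my knowledge, to \cite{Raptis} and has remained open. We solve it.

\begin{theo}\label{1_1}
The category $\Mon$ has a left proper combinatorial model structure whose weak equivalences are the $B$-equivalences. There is a Quillen equivalence
$$L:\So\rightleftarrows\Mon:R$$
and a natural map $NM\to RM$ which is a weak equivalence for fibrant $M$.

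The structure can be chosen so that its cofibrations are generated by homomorphisms of finitely presented monoids. Alternatively, given a cardinal $\kappa$, it can be chosen so that all monoids of cardinality at most $\kappa$ are cofibrant.
\end{theo}

\begin{rema}\label{1_2}
The structure on posets is lifted from Thomason's along the inclusion into small categories. This fails for monoids. The inclusion of an end point into a zigzag of four arrows is one of Thomason's trivial cofibrations, and the left adjoint of the inclusion of monoids turns it into the inclusion of the trivial monoid into a free monoid of rank four. Nor can one lift along the nerve (Proposition \ref{5_2}).
\end{rema}

A $B$-equivalence of groups is an isomorphism, so for groups one has to invert more. A map of connected spaces is \emph{acyclic} if it induces isomorphisms in homology for all local coefficient systems on the target. Kan and Thurston \cite{KT} showed that each connected $CW$-complex receives an acyclic map from some $BG$. Let $\KT$ be the category of pairs $(G,P)$ consisting of a group and a perfect normal subgroup. The plus construction of $BG$ with respect to $P$ identifies a category of fractions of $\KT$ with the homotopy category of connected based $CW$-complexes; see Baumslag, Dyer and Heller \cite{BDH} and Heller \cite{Heller}. These results also come from Quillen equivalences.

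\begin{theo}\label{1_3}
(1) The category $\KT$ has a left proper combinatorial model structure in which $(G,P)\to(G',P')$ is a weak equivalence iff $G/P\to G'/P'$ and $H_\ast(P;\Z)\to H_\ast(P';\Z)$ are isomorphisms. There is a Quillen equivalence $\So\rightleftarrows\KT$.

(2) Let $\scM$ be a combinatorial model structure on $\So$ whose cofibrations are the monomorphisms and whose weak equivalences include the acyclic maps. Then $\Grp$ has a left proper combinatorial model structure in which $f$ is a weak equivalence iff $Nf$ is one in $\scM$. There is a Quillen equivalence $\scM\rightleftarrows\Grp$.
\end{theo}

Part (2) applies to the maps inverted by Quillen's plus construction and to the isomorphisms of any homology theory. In particular, groups form a model category whose weak equivalences are the integral homology isomorphisms.

In a model category the morphisms of the homotopy category from a cofibrant to a fibrant object are represented by actual morphisms. In our case the homotopy relation can be written down. Call an element $u$ of a monoid $M$ \emph{negligible} if $zu=z$ for some idempotent $z\in M$. For homomorphisms $\varphi,\psi:A\to M$ write $\varphi\sim\psi$ if there are a homomorphism $\chi:A\to M$ and negligible elements $u,v\in M$ such that
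$$\chi(a)\,u=u\,\varphi(a)\quad\textrm{and}\quad\chi(a)\,v=v\,\psi(a)\qquad\textrm{for all }a\in A.$$

\begin{theo}\label{1_4}
Let $X$ be a connected based $CW$-complex and $\kappa$ a cardinal.

(1) There is a monoid $M$ with $BM\simeq X$ such that for each monoid $A$ of cardinality at most $\kappa$ the relation $\sim$ is an equivalence relation and $B$ induces a bijection
$$\Mon(A,M)/\!\sim\ \longrightarrow\ [BA,BM]_\ast .$$

(2) There are a group $G$ and an acyclic map $t:BG\to X$ such that for each group $A$ of cardinality at most $\kappa$ every based map $BA\to X$ is based homotopic to $t\circ B\varphi$ for some homomorphism $\varphi:A\to G$.
\end{theo}

The difficulty in proving these results is that $B$ does not take pushouts to homotopy pushouts. The known theorems on amalgams put conditions on both homomorphisms, whereas a model structure requires control of the cobase changes of a cofibration along \emph{all} homomorphisms. We obtain this control from a mapping cylinder with two collars. The first collar absorbs the arbitrary homomorphism, and at its other end lies a copy of the source over which the monoid remains free. This is modelled on the Dwyer maps of \cite{Thom}. A collar in a category has objects of its own. In a monoid these turn into unwanted circles, which we cone off by means of idempotents.

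Section 2 contains the algebra needed for this. In Section 3 we show how a factorization of the above kind produces a model structure and a Quillen functor. In Section 4 we prove Theorems \ref{1_1} and \ref{1_3}; the realization theorems of McDuff and of Kan and Thurston are not used. In Section 5 we deduce Theorem \ref{1_4} and show that several conceivable improvements of Theorem \ref{1_1} are false. Section 6 deals with diagrams and contains the following strict counterpart of Vogt's theorem on homotopy colimits.

\begin{theo}\label{1_5}
Let $\scJ$ be a small category. Each diagram $\scJ\to\So$ is weakly equivalent to the nerve of a projectively cofibrant diagram $D:\scJ\to\Mon$. For each projectively cofibrant $D$ the natural map from the based homotopy colimit
$$\hocolim BD\to B(\colim D)$$
is a homotopy equivalence.
\end{theo}

\section{Amalgams revisited}
We regard a monoid as a category with one object and composition $a\circ b=ab$. The trivial monoid is denoted by $1$ and the free product by $\ast$.

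\begin{defi}\label{2_1}
A homomorphism $A\to H$ is \emph{free} if there is a subset $X\subset H$ containing the unit such that the multiplication $X\times A\to H$ is bijective. We call $X$ a \emph{basis}, identify $A$ with its image, and write $H/A$ for the left $H$-set $H\times_A\ast$, whose elements are the subsets $xA$, $x\in X$. \emph{Left free} homomorphisms are defined in the same way using $A\times X\to H$.
\end{defi}

Composites of free homomorphisms are free. Inclusions of groups and the homomorphisms $1\to H$ are free.

\begin{leer}\label{2_2}
\textbf{The Borel construction:} For a left $M$-space $S$ let $S_{hM}$ be the two-sided bar construction $B(\ast,M,S)$. It commutes with double mapping cylinders and mapping tori, and $S_{hM}\to BM$ is a homotopy equivalence if the space $S$ is contractible. If $S$ is discrete, $S_{hM}$ is the classifying space of the category $S/\!/M$ with object set $S$ and morphisms $m:s\to ms$.

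Let $H\to M$ be free with basis $X$. The morphisms from $1H$ to $xH$ in $(M/H)/\!/M$ are the elements $xh$, $h\in H$. Hence the inclusion
$$\iota_H:H\to(M/H)/\!/M$$
of the endomorphisms of $1H$ has a right adjoint, and $B\iota_H:BH\to(M/H)_{hM}$ is a homotopy equivalence.
\end{leer}

The next two lemmas are essentially known. For the first see \cite[I, \S 7.3]{Bour}, \cite{McDuff} and \cite{Fied}. The second concerns the Otto--Pride extension, and the trees occurring in both proofs are those of Gray and Steinberg \cite{GS}. We give the proofs because we need the precise statements.

\begin{lem}\label{2_3}
Let $A\to H_1$ and $A\to H_2$ be free with bases $X_1$ and $X_2$, and let $M$ be their pushout.

(1) Each element of $M$ has a unique expression $x_1\cdots x_ka$ with $k\ge0$, $a\in A$, and the $x_j$ taken alternately from $X_1\setminus\{1\}$ and $X_2\setminus\{1\}$. The homomorphisms $H_i\to M$ are free.

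(2) $B$ takes the pushout square to a homotopy pushout.
\end{lem}

\begin{proof}
(1) Let $\Omega$ be the set of alternating words, and let $\Omega_i\subset\Omega$ consist of those which do not end with a letter from $X_i$. The map
$$\Omega_i\times H_i\to\Omega\times A,\qquad(w,xa)\mapsto(wx,a),$$
where $x$ is omitted if $x=1$, is bijective. It defines a right $H_i$-action on $\Omega\times A$. The two actions agree on $A$, so $M$ acts. The multiplication $\Omega\times A\to M$ is equivariant. Hence $m\mapsto(\emptyset,1)m$ is a section of it, and this section is surjective because it sends $x_1\cdots x_ka$ to $(x_1\cdots x_k,a)$. So $M\cong\Omega\times A\cong\Omega_i\times H_i$.

(2) The double mapping cylinder of $M/H_1\leftarrow M/A\to M/H_2$ is a graph $\Gamma$ with edge set $\Omega$ and vertex set $\Omega_1\sqcup\Omega_2$. Start with the edge of the empty word and add the other edges in the order of their lengths. The edge $x_1\cdots x_k$ joins the new vertex $x_1\cdots x_k$ to an old vertex $x_1\cdots x_{k-1}$. So $\Gamma$ is a tree and $\Gamma_{hM}\to BM$ is a homotopy equivalence. By \ref{2_2} the double mapping cylinder of $BH_1\leftarrow BA\to BH_2$ maps to $\Gamma_{hM}$ by a homotopy equivalence over $BM$.
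\end{proof}

In particular, $H_i\to H_1\ast H_2$ is free and $BH_1\vee BH_2\to B(H_1\ast H_2)$ is a homotopy equivalence. Since $BM$ and $BM^{\rm op}$ are naturally homeomorphic, the mirror image of the lemma holds for left free homomorphisms.

\begin{const}\label{2_4}
Let $A\subset H$ be free with basis $X$, and let $\alpha:A\to H$ be an \emph{arbitrary} homomorphism. We define monoids
\begin{align*}
H\langle\alpha\rangle&=\langle\,H,u\mid au=u\,\alpha(a)\textrm{ for }a\in A\,\rangle,\\
H[\alpha]&=\langle\,H\langle\alpha\rangle,z\mid zu=z=z^2\,\rangle.
\end{align*}
Let $T_\alpha=BH\cup(BA\times I)$ be the mapping torus, with $BA\times\{0\}$ attached by $B\alpha$ and $BA\times\{1\}$ by the inclusion. The element $u$ is a natural transformation from $\alpha$ to the inclusion, both regarded as functors $A\to H\langle\alpha\rangle$. So it defines a map
$$\theta:T_\alpha\to BH\langle\alpha\rangle.$$
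\end{const}

\begin{lem}\label{2_5}
(1) Each element of $H\langle\alpha\rangle$ has a unique expression
$$x_1u\,x_2u\cdots x_ku\,h,\qquad k\ge0,\ x_j\in X,\ h\in H.$$

(2) $\theta$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Put $M=H\langle\alpha\rangle$ and let $X^\ast$ be the set of finite sequences in $X$.

(1) Let $H$ act from the right on the second factor of $X^\ast\times H$, and define
$$(x_1,\ldots,x_k;\,xa)\,u=(x_1,\ldots,x_k,x;\,\alpha(a)).$$
This respects the relations, so $M$ acts. The map $X^\ast\times H\to M$ given by the expression in the statement is equivariant. As before, $m\mapsto(\emptyset;1)m$ is a surjective section of it.

(2) By (1) the inclusions of $H$ and $A$ in $M$ are free, with $M/H\cong X^\ast$ and $M/A\cong X^\ast\times X$. Define maps of left $M$-sets $s,t:M/A\to M/H$ by $s[m]=[m]$ and $t[m]=[mu]$. The second is well defined because $mau=mu\,\alpha(a)$. In the resulting graph $\Gamma$ the edge $(x_1,\ldots,x_k;x)$ joins $(x_1,\ldots,x_k)$ to $(x_1,\ldots,x_k,x)$. So $\Gamma$ is a tree.

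The functor $s\circ\iota_A$ is the restriction of $\iota_H$ to $A$, and $u:[1]\to[u]$ is a natural transformation from $\iota_H\circ\alpha$ to $t\circ\iota_A$. By \ref{2_2} these data induce a homotopy equivalence of mapping tori $T_\alpha\to\Gamma_{hM}$. Its composite with the homotopy equivalence $\Gamma_{hM}\to BM$ is $\theta$, up to a reparametrization of $I$.
\end{proof}

For $A=H=1$ this is the familiar equivalence $S^1\to B\langle u\rangle$, where $\langle u\rangle$ is the free monoid on $u$.

Right multiplication by $u$ on $H\langle\alpha\rangle$ need not be injective. Left multiplication always is, and this allows us to remove the circle defined by $u$.

\begin{prop}\label{2_6}
(1) The homomorphism $H\to H[\alpha]$ is free.

(2) Let $h:H\to H'$ be a homomorphism whose restriction $A\to H'$ is free. Then $B$ takes the following square to a homotopy pushout.
$$\xymatrix{H\ar[r]\ar[d]_h&H[\alpha]\ar[d]\\H'\ar[r]&H'[h\alpha]}$$

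(3) Let $g:A\to C$ be any homomorphism. Take $H=C\ast A$, with $A\subset H$ the second factor and $\alpha=g$. Then $C\to(C\ast A)[g]$ is a $B$-equivalence.
\end{prop}

\begin{proof}
Let $E=\langle u,z\mid zu=z=z^2\rangle$. Its elements are $u^n$ and $u^nz$, $n\ge0$. They are distinct, as one sees by letting $u$ act on $\mathbb{N}$ as the successor function and $z$ as the constant function $0$. So $\langle u\rangle\to E$ is left free with basis $\{1,z\}$. Since $ze=z$ for all $e\in E$, the element $z$ is a natural transformation from the identity of $E$ to the trivial endomorphism. Hence $BE$ is contractible.

Let $Y\subset H\langle\alpha\rangle$ consist of the expressions of \ref{2_5}(1) with $k=0$ or $x_1\neq1$. Left multiplication by $u$ puts $1u$ in front of such an expression. Hence $\langle u\rangle\to H\langle\alpha\rangle$ is left free with basis $Y$. Now $H[\alpha]$ is the pushout of
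\begin{equation}\tag{A}
H\langle\alpha\rangle\longleftarrow\langle u\rangle\longrightarrow E,
\end{equation}
and the mirror image of Lemma \ref{2_3} applies to (A).

(1) By the normal form for (A), each element of $H[\alpha]$ outside $H\langle\alpha\rangle$ is uniquely a product $py$, where $p$ is a normal form ending in $z$ and $y\in Y$. By \ref{2_5}(1) the subset $Y$ is closed under right multiplication by $H$ and is a free right $H$-set. So, as a right $H$-set, $H[\alpha]$ is the disjoint union of $H\langle\alpha\rangle$ and of copies of $Y$. Since $H\to H\langle\alpha\rangle$ is free, the claim follows.

(2) The space $T_{h\alpha}$ is the pushout of $Bh$ and the cofibration $BH\to T_\alpha$, and $\theta$ is natural. So $B$ takes the left square of
$$\xymatrix{H\ar[r]\ar[d]&H\langle\alpha\rangle\ar[r]\ar[d]&H[\alpha]\ar[d]\\
H'\ar[r]&H'\langle h\alpha\rangle\ar[r]&H'[h\alpha]}$$
to a homotopy pushout. For the right square this follows from the pasting law, applied to the pushouts (A) for $H$ and for $H'$.

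(3) By Lemmas \ref{2_3} and \ref{2_5} the restriction of $\theta$ to
$$T'=(BC\vee BA)\cup(BA\times I)\subset T_g$$
is a homotopy equivalence. It maps the circle $S^1\subset T'$ given by $\{\ast\}\times I$ to $B\langle u\rangle$ by a homotopy equivalence. Since $B$ takes the pushout of (A) to a homotopy pushout and $BE$ is contractible, $BH[g]$ is homotopy equivalent to $T'/S^1$, compatibly with the inclusions of $BC$. But $T'/S^1$ is the reduced mapping cylinder of $Bg$, which has $BC$ as a deformation retract.
\end{proof}

\section{Categorical prerequisites and model structures}
We call a class of morphisms \emph{accessible} if it spans an accessible and accessibly embedded full subcategory of the arrow category. The weak equivalences of a combinatorial model category form an accessible class, and so does their preimage under an accessible functor \cite[A.2.6.5, A.2.6.6]{Lurie}.

\begin{leer}\label{3_1}
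\textbf{Smith's theorem} \cite[Thm.~1.7, Prop.~1.15]{Beke}: Let $\scA$ be a locally presentable category, $\scI$ a set of morphisms, and $\scW$ an accessible class of morphisms which is closed under retracts and has the 2-out-of-3 property. Suppose that each morphism with the right lifting property for $\scI$ lies in $\scW$, and that the $\scI$-cofibrations lying in $\scW$ are closed under cobase change and transfinite composition. Then $\scA$ has a combinatorial model structure with weak equivalences $\scW$ and generating cofibrations $\scI$.
\end{leer}

\begin{leer}\label{3_2}
\textbf{Reduced simplicial sets:} Let $\bD{}^n$ be $\Delta^n$ with its vertices identified. The category $\So$ is a combinatorial model category with the monomorphisms as cofibrations and the weak homotopy equivalences as weak equivalences. Its fibrant objects are the reduced Kan complexes \cite[V.6]{GJ}.

By a \emph{localization} $\scM$ of $\So$ we mean a combinatorial model structure with the same cofibrations and at least the same weak equivalences. Homotopy pushouts in $\scM$ are computed by the reduced double mapping cylinder, so ordinary homotopy pushouts are homotopy pushouts in $\scM$. Filtered colimits are homotopy colimits in $\So$ and therefore in $\scM$. Hence weak equivalences and homotopy pushout squares in $\scM$ are closed under filtered colimits.

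For a homology theory $h$ given by a spectrum, \ref{3_1} yields a localization whose weak equivalences are the $h_\ast$-isomorphisms. By \cite{BC} the plus construction with respect to the maximal perfect subgroup of $\pi_1$ is the nullification at a single acyclic space. The corresponding left Bousfield localization of $\So$ has the plus construction as fibrant replacement, and we use it to fix a natural monomorphism $X\to X^+$. In all these examples the acyclic maps are weak equivalences.
\end{leer}

\begin{leer}\label{3_3}
\textbf{Assumptions:} For the rest of this section $\scM$ is a localization of $\So$, $\mu$ a regular cardinal, $\scA$ a locally $\mu$-presentable category, and $\Phi:\scA\to\scM$ a functor. A morphism $f$ of $\scA$ is a \emph{weak equivalence} if $\Phi f$ is one. A morphism $i:A\to Z$ is \emph{flat} if for every $g:A\to C$ the functor $\Phi$ takes the pushout square of $i$ and $g$ to a homotopy pushout. We assume:
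\begin{enumerate}
\item[(a)] $\Phi$ preserves the initial object and filtered colimits up to weak equivalence, i.e.\ the canonical comparison maps are weak equivalences.
\item[(b)] The weak equivalences of $\scA$ form an accessible class.
\item[(c)] Each morphism between $\mu$-presentable objects factors through a $\mu$-presentable object as a flat morphism followed by a weak equivalence.
\end{enumerate}
\end{leer}

The use of flat morphisms in Smith's theorem is standard; compare \cite[A.2.6]{Lurie} and \cite{Raptis}. The essential assumption is (c).

\begin{prop}\label{3_4}
$\scA$ has a left proper combinatorial model structure with these weak equivalences whose cofibrations are generated by the flat morphisms between $\mu$-presentable objects. All its cofibrations are flat.
\end{prop}

\begin{proof}
Let $\scI$ be a set of representatives of the flat morphisms between $\mu$-presentable objects. The weak equivalences are closed under retracts and have the 2-out-of-3 property. By (a) they are closed under filtered colimits.

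By the pasting law for homotopy pushouts, flat morphisms are closed under cobase change and composition. By (a) and \ref{3_2} they are closed under transfinite composition. An $\scI$-cofibration $A\to Z$ is a retract under $A$ of a relative $\scI$-cell complex, and retracts of homotopy pushouts are homotopy pushouts. So each $\scI$-cofibration is flat. By the definition of flatness, each cobase change of a flat weak equivalence is a weak equivalence, and so is each cobase change of a weak equivalence along a flat morphism. This gives the closure conditions of \ref{3_1} and left properness.

It remains to show that a morphism $p:X\to Y$ with the right lifting property for $\scI$ is a weak equivalence. Let $\scD$ be the category of maps $f\to p$ in the arrow category such that $f:A\to D$ has $\mu$-presentable source and target. It is essentially small and filtered, and $p$ is the colimit of the $f$. Given such an object, use (c) to write $f=q\circ i$ with $i\in\scI$ and $q$ a weak equivalence. The lifting property provides the dotted arrow in
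$$\xymatrix{A\ar[rr]\ar[d]_i&&X\ar[d]^p\\Z\ar[r]_q\ar@{..>}[urr]&D\ar[r]&Y}$$
so that $f\to p$ factors through $q\to p$. Thus each object of $\scD$ maps to an object of the full subcategory of weak equivalences. This subcategory is therefore filtered and cofinal. So $p$ is a filtered colimit of weak equivalences and hence a weak equivalence.
\end{proof}

Call a functor $U:\SSets\to\scM$ \emph{exact} if it preserves the initial object and filtered colimits up to weak equivalence and takes pushouts along monomorphisms to homotopy pushouts.

\begin{lem}\label{3_5}
A natural transformation of exact functors which is a weak equivalence on all $\Delta^n$ is a weak equivalence on all simplicial sets.
\end{lem}

\begin{proof}
For finite simplicial sets use induction on the dimension and on the number of nondegenerate simplices of top dimension. Each simplicial set is a filtered colimit of finite ones.
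\end{proof}

For a cosimplicial object $F$ in a cocomplete category and a simplicial set $X$ we put $|X|_F=\colim_{\Delta^n\to X}F^n$. If $F$ is Reedy cofibrant in a model category, $|-|_F$ takes monomorphisms to cofibrations. The cosimplicial object $\bD$ of $\scM$ is Reedy cofibrant, and $|X|_{\bD}=X$ for reduced $X$. For $F$ in $\scA$ there is a map $|X|_{\Phi F}\to\Phi|X|_F$, natural in $X$ and $F$.

\begin{prop}\label{3_6}
Let $T$ be a cosimplicial object in $\scA$ with $T^0$ initial, and let $\bD\to\Phi T$ be a levelwise weak equivalence. For $X\in\So$ put $\tau X=|X|_T$, and let $\eta_X:X\to\Phi\tau X$ be the induced map. Then there are a left Quillen functor $L:\scM\to\scA$, a natural transformation $\varepsilon:L\to\tau$, and a natural commutative diagram
$$\xymatrix{X\ar[r]^\simeq\ar[dr]_{\eta_X}&X'\ar[d]&X''\ar[l]_\simeq\ar[d]^\simeq\\
&\Phi\tau X&\Phi LX\ar[l]^{\Phi\varepsilon_X}}$$
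with weak equivalences as marked. In particular, $L$ preserves and reflects weak equivalences, and $\varepsilon_X$ is a weak equivalence if $\eta_X$ is one.
\end{prop}

\begin{proof}
Choose a Reedy cofibrant replacement $F\to T$. It is constructed by induction on the degree, so we may take $F^0=T^0$. Put $LX=|X|_F$ and let $\varepsilon$ be the induced map. Since $F^0$ is initial, the simplicial set $RM=\scA(F^\bullet,M)$ is reduced, and $R:\scA\to\So$ is right adjoint to $L$. The functor $L$ preserves cofibrations.

Factor $\bD\to\Phi T$ into a Reedy cofibration $\bD\to E'$ and a Reedy trivial fibration $E'\to\Phi T$. Let $E''\to\Phi F$ be a Reedy cofibrant replacement, and lift $E''\to\Phi F\to\Phi T$ to $E'$. We obtain levelwise weak equivalences
$$\bD\longrightarrow E'\longleftarrow E''\longrightarrow\Phi F$$
over $\Phi T$. With $X'=|X|_{E'}$ and $X''=|X|_{E''}$ they induce the required commutative diagram. The functors $|-|_{\bD}$, $|-|_{E'}$ and $|-|_{E''}$ are exact because the cosimplicial objects are Reedy cofibrant. The functor $\Phi|-|_F$ is exact by \ref{3_3}(a) and because cofibrations in $\scA$ are flat. So the marked maps are weak equivalences by Lemma \ref{3_5}. It follows that $L$ preserves weak equivalences, and hence that it is left Quillen.
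\end{proof}

\section{The classifying space functor on monoids and groups}

\begin{leer}\label{4_1}
\textbf{The Kan--Thurston category:} A morphism $(G,P)\to(G',P')$ of $\KT$ is a homomorphism mapping $P$ into $P'$. The colimit of a diagram $(G_\lambda,P_\lambda)$ is the colimit of the $G_\lambda$ together with the normal closure of the images of the $P_\lambda$. This closure is generated by perfect subgroups and hence is perfect. The functor $(G,P)\mapsto G/P$ preserves colimits, and $(G,P)\mapsto P$ preserves filtered colimits.

Let $\mu$ be regular and uncountable. Pairs of cardinality less than $\mu$ are $\mu$-presentable. Each subset of $G$ of cardinality less than $\mu$ lies in a subgroup $H$ of cardinality less than $\mu$ with $H\cap P$ perfect: write the elements of $P$ obtained so far as products of commutators in $P$, adjoin the entries, and repeat countably often. So $\KT$ is locally $\mu$-presentable, and its $\mu$-presentable objects are the pairs of cardinality less than $\mu$.

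Define $N^+:\KT\to\So$ by
$$N^+(G,P)=NG\cup_{NP}(NP)^+.$$
Its fundamental group is $G/P$, and $NG\to N^+(G,P)$ is acyclic. So the homology of its universal cover is $H_\ast(G;\Z[G/P])=H_\ast(P;\Z)$. It follows that $N^+f$ is a weak equivalence iff $f$ satisfies the conditions of Theorem \ref{1_3}(1). Since $G/P$ and $H_\ast(P;\Z)$ commute with filtered colimits, $N^+$ satisfies \ref{3_3}(a) and (b).
\end{leer}

We treat the following three cases together.
\begin{enumerate}
\item[(M)] $\scA=\Mon$, $\Phi=N$, $\scM=\So$, and $\mu$ is any infinite regular cardinal.
\item[(G)] $\scA=\Grp$, $\Phi=N$, $\scM$ is as in \ref{1_3}(2), and $\mu$ is regular and uncountable.
\item[(KT)] $\scA=\KT$, $\Phi=N^+$, $\scM=\So$, and $\mu$ is regular and uncountable.
\end{enumerate}
The nerve preserves the initial object and filtered colimits, so \ref{3_3}(a) and (b) hold in each case. A morphism in $\Grp$ or $\KT$ is called free if it is injective.

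\begin{lem}\label{4_2}
In each case $\Phi$ takes the pushout square of two free morphisms to a homotopy pushout. In particular, every morphism with initial source is flat.
\end{lem}

\begin{proof}
For (M) and (G) this is Lemma \ref{2_3}, since pushouts of groups are pushouts of monoids. For (KT) let $(G,P)$ be the pushout, and let $D$ and $D^+$ be the double mapping cylinders formed with $N$ and $N^+$. The map $D\to NG$ is a weak equivalence by \ref{2_3}. The map $D\to D^+$ is acyclic by the Mayer--Vietoris sequence. Hence $D^+\to N^+(G,P)$ is acyclic. By van Kampen's theorem it induces an isomorphism on $\pi_1$, so it is a weak equivalence.
\end{proof}

\begin{defi}\label{4_3}
A \emph{collar} on an object $A$ consists of morphisms $i_0,i_1:A\to K$ with a common retraction $r:K\to A$, subject to the following condition. For any $g:A\to C$ let $K(g)$ be the pushout of $g$ and $i_0$. Then
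\begin{enumerate}
\item[(1)] $C\to K(g)$ is a weak equivalence,
\item[(2)] $A\xrightarrow{i_1}K\to K(g)$ is free.
\end{enumerate}
\end{defi}

\begin{prop}\label{4_4}
In each case every object $A$ has a collar $K$, and $K$ can be chosen $\mu$-presentable if $A$ is.
\end{prop}

\begin{proof}
(M) Let $\bar A$ be a second copy of $A$, with elements $\bar a$, and put
$$K=\langle\,A,\bar A,u,z\mid\bar a\,u=u\,a,\ \ zu=z=z^2\,\rangle.$$
Define $i_0(a)=a$, $i_1(a)=\bar a$, $r(a)=r(\bar a)=a$, and $r(u)=r(z)=1$. Comparing presentations we see that $K(g)=(C\ast\bar A)[g]$. Condition (1) is \ref{2_6}(3). Condition (2) follows from \ref{2_6}(1), because $\bar A\to C\ast\bar A$ is free. It suffices to impose $\bar au=ua$ for generators $a$ of $A$, which gives the statement on presentability.

(G) The group $A$ has an embedding $j:A\to Q$ into an acyclic group of cardinality at most $\max(|A|,\aleph_0)$; see \cite{KT}, \cite{BDH}, where such embeddings serve to make homomorphisms injective. Put
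$$K=A\times Q,\qquad i_0(a)=(a,1),\qquad i_1(a)=(a,j(a)),$$
and let $r$ be the projection. The pushout of $i_0$ along the surjection $A\to g(A)$ is $g(A)\times Q$. Hence $K(g)$ is the pushout of the injections
$$C\longleftarrow g(A)\longrightarrow g(A)\times Q.$$
The right one is a weak equivalence, because its nerve is a section of an acyclic map. So (1) follows from Lemma \ref{4_2}. The homomorphism $a\mapsto(g(a),j(a))$ is injective and $g(A)\times Q$ embeds in $K(g)$. This gives (2).

(KT) For $(A,P)$ take $(A\times Q,P\times Q)$ with the same homomorphisms. The argument for (G) applies, since $(g(A),g(P))\to(g(A)\times Q,g(P)\times Q)$ is a weak equivalence.
\end{proof}

\begin{const}\label{4_5}
Fix a collar on $A$. For $f:A\to D$ the morphisms $f\circ r$ and $\id_D$ define a retraction $r_f:K(f)\to D$. It is a weak equivalence by \ref{4_3}(1). For $g:A\to C$ let $Z(g,f)$ be the pushout of the free morphisms
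$$K(g)\xleftarrow{\ i_1\ }A\xrightarrow{\ i_1\ }K(f).$$
The \emph{mapping cylinder} of $f$ is $Z(f)=Z(\id_A,f)$. We obtain a factorization of $f$,
$$A\xrightarrow{\ i_f\ }Z(f)\xrightarrow{\ q_f\ }D,$$
where $i_f$ is given by $i_0:A\to K$, and $q_f$ is $f\circ r$ on $K$ and $r_f$ on $K(f)$.
\end{const}

For monoids $Z(g,f)$ is generated by $C$, $A$, $D$ and four elements $u,v,y,z$ with the relations
\begin{equation}\tag{B}
au=u\,g(a),\qquad av=v\,f(a),\qquad zu=z=z^2,\qquad yv=y=y^2.
\end{equation}
By Lemma \ref{4_2} its classifying space is the homotopy pushout of $Bg$ and $Bf$, without any condition on $f$ or $g$.

\begin{prop}\label{4_6}
The morphism $i_f$ is flat and $q_f$ is a weak equivalence.
\end{prop}

\begin{proof}
Let $g:A\to C$ be any morphism and consider the diagram of pushout squares
$$\xymatrix{
&A\ar[r]^{i_1}\ar[d]_{i_1}\ar@{}[dr]|{\rm I}&K(f)\ar[d]\\
A\ar[r]^{i_0}\ar[d]_g\ar@{}[dr]|{\rm III}&K\ar[r]\ar[d]\ar@{}[dr]|{\rm II}&Z(f)\ar[d]\\
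C\ar[r]&K(g)\ar[r]&Z(g,f)}$$
Apply $\Phi$. By \ref{4_3}(2) and Lemma \ref{4_2}, square I and the rectangle formed by I and II become homotopy pushouts. Hence so does II. Square III becomes a homotopy pushout because its horizontal morphisms are weak equivalences by \ref{4_3}(1). So the bottom rectangle becomes one, which means that $i_f$ is flat.

The morphism $i_1:A\to K$ is a section of the weak equivalence $r$. By square I, $K(f)\to Z(f)$ is therefore a weak equivalence. Its composite with $q_f$ is $r_f$, so $q_f$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{1_1} and \ref{1_3}]
Since $\mu$-presentable objects are closed under pushouts, Propositions \ref{4_4} and \ref{4_6} verify \ref{3_3}(c). So the model structures exist by Proposition \ref{3_4}. In case (M) the choice $\mu=\aleph_0$ gives generating cofibrations between finitely presented monoids. If $\mu$ is uncountable and larger than $\kappa$, then in each case all objects of cardinality at most $\kappa$ are cofibrant by Lemma \ref{4_2}. It remains to construct the Quillen equivalences.

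\emph{Cases (M) and (G).} The nerve is fully faithful and has a left adjoint $\tau:\So\to\scA$. Put $T^n=\tau\bD{}^n$. This is the free monoid or group on the edges $(k-1,k)$, $1\le k\le n$. These edges form a wedge of circles which maps to $\bD{}^n$ and to $NT^n$ by weak homotopy equivalences; for monoids the latter follows from \ref{2_3} and \ref{2_5}. So the unit $\bD\to NT$ is a levelwise weak equivalence.

Proposition \ref{3_6} gives a left Quillen functor $L$ and a natural chain of weak equivalences between $X$ and $NLX$. For $X=NM$ the unit $\eta_X$ is an isomorphism, so
$$\varepsilon:LNM\to\tau NM\cong M$$
is a weak equivalence. Hence $L$ and $N$ induce mutually inverse equivalences of homotopy categories, and $(L,R)$ is a Quillen equivalence \cite[Prop.~1.3.13]{Hovey}. Consequently the adjoint $NM\to RM$ of $\varepsilon$ is a weak equivalence for fibrant $M$.

\emph{Case (KT).} Apply Proposition \ref{3_6} to $T^n=(\pi_1\bD{}^n,1)$, so that $\tau X=(\pi_1X,1)$. Again we get a left Quillen functor $L$ and a natural chain of weak equivalences between $X$ and $N^+LX$. We have to connect $(G,P)$ with
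$$(G_1,P_1)=LN^+(G,P).$$
Put $(G_0,P_0)=LNG$. Since $\eta_{NG}:NG\to N^+(G,1)$ is a weak equivalence, so is $\varepsilon:(G_0,P_0)\to(G,1)$. Thus $G_0\to G$ is surjective with acyclic kernel $P_0$. Let $P'\subset G_0$ be the preimage of $P$. By the Hochschild--Serre spectral sequence $P'\to P$ is a homology isomorphism. So $P'$ is perfect and $(G_0,P')\to(G,P)$ is a weak equivalence.

The acyclic map $NG\to N^+(G,P)$ induces $(G_0,P_0)\to(G_1,P_1)$. By the natural diagram of \ref{3_6}, the map $N^+(G_0,P_0)\to N^+(G_1,P_1)$ is acyclic, and on fundamental groups it is a surjection with kernel $P'/P_0$. Hence $P'$ is mapped into $P_1$, the map $G_0/P'\to G_1/P_1$ is an isomorphism, and so is
$$H_\ast(P';\Z)=H_\ast(G_0;\Z[G_1/P_1])\to H_\ast(G_1;\Z[G_1/P_1])=H_\ast(P_1;\Z).$$
We obtain natural weak equivalences
$$(G,P)\longleftarrow(G_0,P')\longrightarrow LN^+(G,P).$$
So $L$ and $N^+$ induce mutually inverse equivalences of homotopy categories, and $L$ is a Quillen equivalence.
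\end{proof}

\begin{rema}\label{4_7}
The functor $L$ depends on the choice of a Reedy cofibrant replacement. In contrast to the situation in \cite{Thom} we do not claim that $R$ creates the fibrations or preserves all weak equivalences.
\end{rema}

\section{Immediate consequences}

\noindent\textbf{Homotopy classes and strict homomorphisms}

\begin{proof}[Proof of Theorem \ref{1_4}]
Choose an uncountable regular $\mu>\kappa$ and a reduced simplicial set $S$ with $|S|\simeq X$.

(1) Let $M$ be a fibrant replacement of $LS$. Then $BM\simeq X$, and $B$ induces a bijection $\Ho\Mon(A,M)\cong[BA,BM]_\ast$. The monoid $A$ is cofibrant. We show that the two ends of the mapping cylinder make
$$A\ast A\longrightarrow Z(\id_A)\longrightarrow A$$
a cylinder object. The second morphism is a weak equivalence by \ref{4_6}. The first has $\mu$-presentable source and target, so it is a cofibration if it is flat.

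Let $(g_0,g_1):A\ast A\to C$ be a homomorphism. Let $\bar A$ be the middle copy of $A$ in $Z(\id_A)$, and let $\alpha_0,\alpha_1:\bar A\to A\ast A$ be the two inclusions. By (B) the pushout square in question is the outer rectangle of
$$\xymatrix@C=3ex{
A\ast A\ar[r]\ar[d]&A\ast A\ast\bar A\ar[r]\ar[d]&(A\ast A\ast\bar A)[\alpha_0]\ar[r]\ar[d]&(A\ast A\ast\bar A)[\alpha_0][\alpha_1]\ar[d]\\
C\ar[r]&C\ast\bar A\ar[r]&(C\ast\bar A)[g_0]\ar[r]&(C\ast\bar A)[g_0][g_1]}$$
The functor $B$ takes the first square to a homotopy pushout by \ref{2_3}. The inclusions of $\bar A$ into the four monoids in the middle are free by \ref{2_3} and \ref{2_6}(1). So \ref{2_6}(2) applies to the other two squares, and flatness follows.

Since $A$ is cofibrant and $M$ is fibrant, $\Ho\Mon(A,M)$ is the quotient of $\Mon(A,M)$ by left homotopy. This is an equivalence relation and can be tested with any one cylinder object \cite[Section~1.2]{Hovey}. By (B), $(\varphi,\psi)$ extends over $Z(\id_A)$ iff $\varphi\sim\psi$.

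(2) Let $(G,P)$ be a fibrant replacement of $LS$ in $\KT$, and let $t$ be the acyclic map $BG\to|N^+(G,P)|\simeq X$. The pair $(A,1)$ is cofibrant and $|N^+(A,1)|\simeq BA$. So each element of $[BA,X]_\ast$ is represented by a morphism $(A,1)\to(G,P)$.
\end{proof}

\begin{rema}\label{5_1}
By Vogt's adjunction \cite{Vogt}, $[BA,BM]_\ast$ is the set of homotopy classes of unitary homotopy homomorphisms from $A$ to the Moore loop space $\Omega'BM$. So for $A$ and $M$ as in \ref{1_4}(1) each such homotopy homomorphism is homotopic to a strict homomorphism $A\to M$ followed by the group completion $M\to\Omega'BM$, and the strict homomorphism is unique up to $\sim$.
\end{rema}

\noindent\textbf{What cannot be improved}

\begin{prop}\label{5_2}
Consider any model structure on $\Mon$ whose weak equivalences are the $B$-equivalences.
\begin{enumerate}
\item[(1)] It is not right proper.
\item[(2)] The nerve $N:\Mon\to\So$ is not a right Quillen functor.
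\item[(3)] Not all monoids are cofibrant.
\end{enumerate}
Moreover, Theorem \ref{1_4} is false without the bound $\kappa$.
\end{prop}

\begin{proof}
(1) For a group $G$ we have $\Mon(M,G)\cong\Grp(\pi_1BM,G)$. So each homomorphism of groups has the right lifting property for all $B$-equivalences and is a fibration. The pullback of the $B$-equivalence $\mathbb{N}^2\to\Z^2$ along $\Z\to\Z^2$, $n\mapsto(n,-n)$, is $1\to\Z$, which is not a $B$-equivalence.

(2) Otherwise the nerve of each fibrant monoid would be a Kan complex, so each fibrant monoid would be a group. Then all $BM$ would be aspherical, contradicting Theorem \ref{1_1}.

(3) Let $M$ be any monoid, and let $A$ be the group of even permutations of finite support of an infinite set of cardinality larger than that of $M$. Since $A$ is simple, each homomorphism $A\to M$ is trivial. On the other hand $H^2(A;\Z/2)\neq0$, because Schur's double cover of $A$ does not split. So for $X=K(\Z/2,2)$ both parts of Theorem \ref{1_4} fail without the bound. If $M$ is fibrant and $BM\simeq X$, it also follows that $A$ is not cofibrant, since the homotopy category depends only on the weak equivalences.
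\end{proof}

\section{Diagrams of monoids}
Let $\scJ$ be a small category. Since $\So$ and $\Mon$ are combinatorial, the categories $\So^{\scJ}$ and $\Mon^{\scJ}$ have projective model structures, with weak equivalences and fibrations defined objectwise. The functor $L$ induces a left Quillen functor between them. The weak equivalences comparing $NL$ and $LN$ with the identity functors are strictly natural, so they apply to diagrams. We obtain

\begin{prop}\label{6_1}
The functors $L:\So^{\scJ}\rightleftarrows\Mon^{\scJ}:R$ form a Quillen equivalence, and $N$ induces the inverse of $\Ho L$. \hfill$\Box$
\end{prop}

\begin{proof}[Proof of Theorem \ref{1_5}]
For the first statement apply $L$ to a projectively cofibrant replacement of the given diagram.

Now let $D$ be projectively cofibrant and let $X\to ND$ be a projectively cofibrant replacement. The map $c:\colim X\to N\colim D$ represents the natural map of the theorem. The composite $LX\to LND\to D$ is a weak equivalence of projectively cofibrant diagrams, so it induces a weak equivalence of colimits. Since $L$ preserves colimits, this weak equivalence is the composite
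$$L\colim X\xrightarrow{\ Lc\ }LN\colim D\xrightarrow{\ \varepsilon\ }\colim D.$$
The morphism $\varepsilon$ is a weak equivalence, and $L$ reflects weak equivalences by Proposition \ref{3_6}. Hence $c$ is a weak equivalence, and its realization is a homotopy equivalence.
\end{proof}

\end{document}
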